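\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Erd\H{o}s--S\'{o}s pairwise-sums conjecture]{A proof of the Erd\H{o}s--S\'{o}s pairwise-sums conjecture for every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $f_k(N)$ for the smallest size that forces a set $A\subseteq\{1,\ldots,N\}$ to contain $k$ distinct integers together with all their pairwise sums. We show that, for every $k\geq3$,
\[
  f_k(N)=\frac12\left(1+\frac14+\cdots+\frac1{4^{k-2}}\right)N+o(N),
\]
as conjectured by Erd\H{o}s and S\'{o}s. The case $k=3$ was recently settled by Cipollini, with a bounded error term. We also show that the error is not bounded in general: it has order at least $\sqrt N$ when $k\geq9$, and it exceeds $N^{1-\varepsilon}$ when $k$ is large in terms of $\varepsilon$.
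\end{abstract}

\maketitle

\section{Introduction}

Throughout, an interval stands for the set of integers in it. A \emph{clique} of a set $A\subseteq[1,N]$ is a subset $T\subseteq A$ such that
\[
  x+y\in A\qquad\text{for all distinct }x,y\in T.
\]
We write $f_k(N)$ for the smallest $m$ such that all subsets of $[1,N]$ with at least $m$ elements have a clique of size $k$. Put
\[
  \delta_k=\frac12\sum_{j=0}^{k-2}4^{-j}=\frac23\left(1-4^{1-k}\right),
\]
so that $\delta_3=5/8$, $\delta_4=21/32$ and $\delta_5=85/128$.

Erd\H{o}s and S\'{o}s conjectured that $f_k(N)\sim\delta_kN$ for every $k$; see \cite{Bloom}. The lower bound comes from the set
\[
  \bigcup_{j=0}^{k-2}\left(\frac{N}{2\cdot4^j},\frac N{4^j}\right].
\]
Choi, Erd\H{o}s and Szemer\'{e}di \cite{CES} showed that $f_k(N)\leq(2/3-\varepsilon_k)N$ for some $\varepsilon_k>0$ and all large $N$. Cipollini \cite{Cip} proved that $f_3(N)=5N/8+O(1)$. To our knowledge no case $k\geq4$ was known. We prove the conjecture in full.

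\begin{theorem}\label{thm:main}
For every $k\geq3$ there are constants $c,C>0$ with the following property. If $A\subseteq[1,N]$ and
\[
  |A|\geq\delta_kN+CN\exp\left(-c(\log N)^{1/16}\right),
\]
then $A$ has a clique of size $k$. Consequently $f_k(N)=\delta_kN+o(N)$.
\end{theorem}

For $k=3$ the error term of \cite{Cip} is smaller than ours. The next theorem shows that neither a bounded error, nor a power saving independent of $k$, is possible in general.

\begin{theorem}\label{thm:error}
For every $k\geq9$ there is $c>0$ such that $f_k(N)\geq\delta_kN+c\sqrt N$ for all large $N$. For every $\varepsilon>0$ there is $k_0$ such that, for each $k\geq k_0$ and all large $N$,
\[
  f_k(N)\geq\delta_kN+N^{1-\varepsilon}.
\]
\end{theorem}

Call a set \emph{doubling-free} if it never contains both $x$ and $2x$. A set with no clique of size $k$ becomes doubling-free after $o(N)$ deletions. A doubling-free set of density above $\delta_k$ must contain most integers of small even $2$-adic valuation in the intervals displayed above. We start from a suitable clique of size two and add one element from each successive interval, keeping the new sums among these integers. If the process gets stuck, then $A$ contains most of a progression lying in a gap between two of the intervals. That progression lets us build a second clique, which takes two elements from a single interval.

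\begin{remark}[Earlier ideas]
The proof does not use the folding method of \cite{Cip}. The passage to doubling-free sets goes back, as far as we know, to \cite{CES}. Szemer\'{e}di's theorem suffices for this step, and the stated error term comes from a theorem of Beker \cite{Beker}. The rest of the upper bound is elementary. The variant in which only the sums are required to lie in $A$ is studied in \cite{CES,vD}. The simple count in Lemma~\ref{lem:count} is of a kind used there, and the use of sparse sets of integers congruent to $2$ modulo $4$ in Theorem~\ref{thm:error} is adapted from the lower bounds of \cite{CES} for that variant.
\end{remark}

\section{The starting-pair lemma}

For a positive integer $x$, let $v(x)$ be its $2$-adic valuation, and call $x/2^{v(x)}$ its \emph{odd part}. Let $\ell(L)$ be the number of integers $s\geq0$ with $4^s\leq L$. We shall twice use the standard inequality $|X+Y|\geq|X|+|Y|-1$ for finite nonempty sets of integers.

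A \emph{starting pair} of a set $B$ is a clique of $B$ of the form $\{4^ta,4^tb\}$, where $t\geq0$, the integer $a$ is odd, and
\[
  b\equiv-a\pmod4\qquad\text{or}\qquad b\equiv2\pmod4.
\]

\begin{lemma}[Starting-pair lemma]\label{lem:start}
If $L\geq0$ is an integer and $B\subseteq[1,L]$ is doubling-free and has no starting pair, then
\[
  |B|\leq\frac L2+2\ell(L).
\]
\end{lemma}

\begin{proof}
We use induction on $L$, and may suppose that $L\geq1$. Split $B$ into the set $O$ of odd elements, the set $B_2$ of elements congruent to $2$ modulo $4$, and the set $B_0$ of multiples of $4$. Let $h=\max(B_0\cup\{0\})$. The set $\{x:4x\in B\}\subseteq[1,h/4]$ is doubling-free and has no starting pair, so
\[
  |B_0|\leq\frac h8+2\ell(L)-2.
\]
It is therefore enough to show that
\begin{equation}\label{eq:start}
  |O|+|B_2|\leq\frac L2-\frac h8+2.
\end{equation}
Let $O_1$ and $O_3$ be the parts of $O$ in the classes $1$ and $3$ modulo $4$.

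\smallskip
\noindent\textbf{Case 1: $O_1$ or $O_3$ is empty.}
Since $B$ is doubling-free, the elements of $O\cup B_2$ have distinct odd parts. Those odd parts which exceed $L/2$ belong to $O$, and so lie in one class modulo $4$. Hence
\[
  |O|+|B_2|\leq\left(\frac L4+\frac12\right)+\left(\frac L8+1\right),
\]
which gives \eqref{eq:start} because $h\leq L$.

\smallskip
\noindent\textbf{Case 2: $O_1$ and $O_3$ are nonempty.}
The set $O_1-O_3$ has at least $|O|-1$ elements, and so at least $(|O|-1)/2$ distinct absolute values. These lie in $[1,L]$ and are congruent to $2$ modulo $4$. None of them is in $B$, since if $x\in O_1$, $y\in O_3$ and $|x-y|\in B$, then $\{\min(x,y),|x-y|\}$ is a starting pair. Thus
\[
  |B_2|\leq\frac{L+2}4-\frac{|O|-1}2.
\]
The odd integers in $[1,h]$ split into $h/4$ pairs $\{a,h-a\}$, and any such pair contained in $B$ would be a starting pair. Thus $|O|\leq(L+1)/2-h/4$. Together these bounds give
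\[
  |O|+|B_2|\leq\frac L4+1+\frac{|O|}2\leq\frac L2-\frac h8+\frac54.\qedhere
\]
\end{proof}

\section{Holes in a dense doubling-free set}

Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:df}
Let $r\geq2$, let $n$ be a positive multiple of $4$, and let $N=4^rn$. If $A\subseteq[1,N]$ is doubling-free and
\[
  |A|\geq\frac23(N-n)+2\ell(n)+3,
\]
then $A$ has a clique of size $r+1$.
\end{proposition}

Until the end of Section~\ref{sec:large}, fix $r,n,N,A$ as in the proposition, and write $\ell=\ell(n)$ and $\sigma=2\ell+3$. For every integer $j$ put
\[
  M_j=4^{j-1}n,\qquad U_j=(2M_j,4M_j],\qquad V_j=(2M_j,3M_j].
\]
Thus $U_1=(2n,4n]$ and $U_r=(N/2,N]$. Distinct elements of one interval $U_j$ have distinct odd parts.

Let $F(L)$ be the set of integers in $[1,L]$ of even valuation. From $|F(4L)|=2L+|F(L)|$, and by counting each valuation separately, we get
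\[
  |F(N)|=\frac23(N-n)+|F(n)|,\qquad|F(n)|\leq\frac23n+\frac\ell2.
\]
The sets $\{x,2x\}\cap[1,N]$ with $x\in F(N)$ partition $[1,N]$, and each contains at most one element of $A$. Call $x\in F(N)$ a \emph{hole} if neither $x$ nor $2x$ is in $A$. Then
\begin{equation}\label{eq:holes}
  \#\{\text{holes}\}=|F(N)|-|A|\leq|F(n)|-\sigma.
\end{equation}
Call an odd integer \emph{bad} if it is the odd part of a hole, and let $e$ be the number of bad integers greater than $2n$. By \eqref{eq:holes},
\begin{equation}\label{eq:e}
  e<\frac23n.
\end{equation}
Finally, for $1\leq j\leq r$, call $u\in U_j$ \emph{regular} if $v(u)\in\{0,2,\ldots,2j-2\}$.

\begin{lemma}\label{lem:holes}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j\leq r$ and $u\in U_j\setminus A$ has even valuation, then one of $u,4u,\ldots,4^{r-j}u$ is a hole. In particular, the odd part of $u$ is bad.
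\item For $1\leq j\leq r$, at most $e$ regular elements of $U_j$ are missing from $A$.
\item If a positive odd integer $z$ is neither bad nor in $A$, then $2\cdot4^tz\in A$ for all $t\geq0$ with $2\cdot4^tz\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in F(N)\setminus A$ is not a hole, then $2x\in A$, and therefore $4x\notin A$. Iterating this proves (iii). It also proves (i), since otherwise $A$ would contain $2\cdot4^{r-j}u>N$. The odd part of a regular element of $U_j$ lies in $U_1\cup\cdots\cup U_j$ and so exceeds $2n$. Hence (ii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:bottom}
The set $A$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It has a starting pair $\{4^ta,4^tb\}\subseteq[1,4n]$. If $e\geq n/2$, one can take $t\geq1$.
\item Each odd class modulo $4$ meets $A\cap[1,4n]$. If $e\geq n/2$, each meets $A\cap[1,n]$.
\end{enumerate}
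\end{lemma}

\begin{proof}
Call $x\in F(4n)$ \emph{vacant} if neither $x$ nor $2x$ lies in $A\cap[1,4n]$. A vacant $x\leq2n$ is itself a hole. A vacant $x\in U_1$ gives a hole $4^sx>2n$ by Lemma~\ref{lem:holes}(i). This defines an injection from vacant integers to holes which preserves odd parts. By \eqref{eq:holes},
\[
  |A\cap[1,4n]|\geq|F(4n)|-|F(n)|+\sigma=2n+\sigma>2n+2\ell(4n),
\]
so Lemma~\ref{lem:start} gives a starting pair in $[1,4n]$.

At most $|F(n)|-\sigma-e$ holes have odd part at most $2n$. The set $F(4n)$ contains exactly $|F(n)|$ multiples of $4$, all with odd part at most $n$, so at least $e+\sigma$ of these are not vacant. Hence
\[
  |\{x\in[1,n]:4x\in A\}|\geq e+\sigma.
\]
If $e\geq n/2$, this set has a starting pair by Lemma~\ref{lem:start}. Multiplying it by $4$ completes the proof of (i).

Each odd class modulo $4$ contains $n/2$ elements of $U_1$, all regular. This proves (ii) when $e<n/2$. If $e\geq n/2$, then the number of bad integers in $[1,n]$ is at most
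\[
  |F(n)|-\sigma-e<\frac n6-\ell-1.
\]
On the other hand, since $4^\ell>n$, each class modulo $4$ has at least
\[
  \sum_{s=0}^{\ell-1}\left(\frac n{8\cdot4^s}-1\right)>\frac n6-\ell-1
\]
elements in $U_0\cup U_{-1}\cup\cdots\cup U_{1-\ell}\subseteq[1,n]$. For an odd class, one of these is therefore not bad, and it lies in $A$ by Lemma~\ref{lem:holes}(i).
\end{proof}

\section{Extending a clique}

Write $T^0=T\cup\{0\}$. If $T\subseteq[1,M_j]$ is a clique and $y\in V_j$ satisfies $y+T^0\subseteq A$, then $T\cup\{y\}$ is a larger clique, contained in $[1,M_{j+1}]$.

\begin{lemma}\label{lem:count}
Let $2\leq j\leq r$ and $T\subseteq[1,M_j]$, and let $R$ be a residue class modulo a divisor $q$ of $M_j$. Suppose that $v(y+x)\in\{0,2,\ldots,2j-2\}$ for all $y\in R\cap V_j$ and $x\in T^0$, and that no class modulo $q$ contains more than $\mu$ elements of $T^0$. Then at least $M_j/q-\mu e$ elements $y\in R\cap V_j$ satisfy $y+T^0\subseteq A$.
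\end{lemma}

\begin{proof}
All the sums $y+x$ are regular elements of $U_j$, so at most $e$ of their values are missing from $A$. The value of $y+x$ determines $x$ modulo $q$. Thus each missing value excludes at most $\mu$ of the $M_j/q$ candidates $y$.
\end{proof}

Call a set of positive integers \emph{separated} if all its elements have even valuation, and any two elements of the same valuation have odd parts in different classes modulo $4$. A separated set has at most two elements of each valuation.

\begin{lemma}[Extension lemma]\label{lem:extend}
Let $2\leq j\leq r$ and $s\geq0$. Let $T\subseteq[1,M_j]$ be a clique whose elements of valuation at most $2s$ form a separated set. Suppose that $T$ has $\nu\leq1$ elements of valuation $2s$ and $d$ elements of larger valuation, where
\[
  2s+\nu+d=j.
\]
Assume also one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
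\item $j+d\geq4$;
\item $e<n/2$, and the elements of $T^0$ are distinct modulo $8$.
\end{enumerate}
Then there is $y\in V_j$ with $v(y)=2s$ such that $T\cup\{y\}$ is a clique whose elements of valuation at most $2s$ form a separated set.
\end{lemma}

\begin{proof}
Put $q=2\cdot4^{s+\nu}$ and $g=\lfloor(j+d)/2\rfloor$. Then $g\geq\max(1,d)$ and
\[
  s+\nu=\left\lceil\frac{j-d}2\right\rceil=j-g\leq j-1,\qquad\frac{M_j}q=4^{g-1}\cdot\frac n2.
\]
If $\nu=0$, let $R$ be the class of $4^s$ modulo $q$. If $\nu=1$, let $x^*$ be the element of $T$ of valuation $2s$, and let $R$ be the class of $4^{s+1}-x^*$ modulo $q$.

Every $y\in R\cap V_j$ has valuation $2s$. If $x\in T$ and $v(x)\neq2s$, then $v(y+x)=\min(v(x),2s)$, which is even. If $\nu=1$, then $v(y+x^*)=2s+2$, and the odd parts of $y$ and $x^*$ differ modulo $4$. So every such $y$ has the required separation property, and all the valuations in $y+T^0$ are even and at most $2(s+\nu)\leq2j-2$.

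Suppose that $x\in T$ has valuation $2s'\leq2s$. Then $4^{s'+1}$ divides $q$, so any integer congruent to $x$ modulo $q$ has the same valuation as $x$ and the same odd part modulo $4$. Hence $x$ is congruent to no other element of $T^0$. We may therefore take $\mu=d+1$ in Lemma~\ref{lem:count}.

If (a) holds, then $g\geq2$, and \eqref{eq:e} gives
\[
  (d+1)e<\frac23(g+1)n\leq4^{g-1}\cdot\frac n2.
\]
If (a) fails, then $d\leq1$, so $s+\nu\geq1$ and $8\mid q$. By (b) we may then take $\mu=1$, and $e<n/2\leq M_j/q$. In both cases Lemma~\ref{lem:count} supplies $y$.
\end{proof}

We usually apply the lemma as follows. Given a clique $T\subseteq[1,M_j]$ with $|T|=j\leq r$, let $s$ be least such that $T$ has fewer than two elements of valuation $2s$. If the elements of valuation at most $2s$ form a separated set, then $2s+\nu+d=j$ automatically. When (a) or (b) holds, we obtain a clique of size $j+1$ in $[1,M_{j+1}]$. We call this a \emph{greedy step}.

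Greedy steps take separated cliques to separated cliques, and (a) always holds for $j\geq4$. This proves the next lemma.

\begin{lemma}\label{lem:complete}
If $4\leq j\leq r+1$ and $A$ has a separated clique of size $j$ in $[1,M_j]$, then $A$ has a clique of size $r+1$.\qed
\end{lemma}

We shall also need cliques which leave room for a second odd element.

\begin{lemma}\label{lem:oneodd}
Let $3\leq m\leq r$ and let $w$ be odd. Then $A$ has a separated clique $\{x_1,\ldots,x_m\}$ such that
\[
  x_1\leq4n,\quad x_1\equiv-w\pmod4,\qquad x_2\in U_2,\quad x_2\equiv4\pmod8,
\]
and $x_j$ is a multiple of $4$ in $V_j$ for $3\leq j\leq m$.
\end{lemma}

\begin{proof}
Choose $x_1$ by Lemma~\ref{lem:bottom}(ii), with $x_1\leq n$ if $e\geq n/2$. Consider the pairs $\{y,y+x_1\}$ with $y\equiv4\pmod8$, where $y\in(8n,12n]$ if $e<n/2$, and $y\in(8n,14n]$ otherwise. They are disjoint and consist of regular elements of $U_2$. There are $n/2$ or $3n/4$ of them, respectively, which is more than $e$. So one pair lies in $A$, and this gives $x_2$.

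For each of the $3n/4$ integers $u\in(32n,56n]$ with $u\equiv16\pmod{32}$, put
\[
  y_u=\begin{cases}u,&u\leq48n,\\u-x_2,&u>48n.\end{cases}
\]
Since $8n<x_2\leq16n$, we have $y_u\in(32n,48n]=V_3$. The triple $\{y_u,y_u+x_1,y_u+x_2\}$ lies in $U_3$ and has valuations $0,2,4$ in some order, so its elements are regular. Triples belonging to different $u$ are disjoint, because
\[
  0,\quad x_1,\quad x_2,\quad-x_2,\quad x_1-x_2
\]
are distinct modulo $32$. As $e<3n/4$, one triple lies in $A$, and we take $x_3=y_u$. Either $v(x_3)=4$, or $v(x_3)=2$ and $16\mid x_2+x_3$. In both cases $\{x_1,x_2,x_3\}$ is separated.

For $4\leq j\leq m$, let $T=\{x_1,\ldots,x_{j-1}\}$, and let $s$ be the least \emph{positive} integer such that $T$ has fewer than two elements of valuation $2s$. In the notation of Lemma~\ref{lem:extend} we have $j-1=1+2(s-1)+\nu+d$, and (a) holds. That lemma provides $x_j$.
\end{proof}

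\section{The upper bound}

We now prove Proposition~\ref{prop:df}. Suppose, for a contradiction, that $A$ has no clique of size $r+1$. By Lemma~\ref{lem:bottom}(i), there is a starting pair $\{4^ta,4^tb\}\subseteq[1,M_2]$ such that
\begin{equation}\label{eq:t}
  t\geq1\qquad\text{or}\qquad e<n/2.
\end{equation}
We apply greedy steps to this pair. Conditions (a) and (b) need attention only at $j=2,3$. If $t\geq1$, these two steps add odd elements and have $d=2$, so (a) holds. If $t=0$, then $e<n/2$ and $0,a,b$ are distinct modulo $4$, so (b) holds at $j=2$. If moreover $b$ is odd, this step adds an element congruent to $4$ modulo $8$, and (b) holds again at $j=3$.

If $b$ is odd, the starting pair is separated, so the greedy steps continue up to size $r+1$. Hence $b\equiv2\pmod4$, and $4^tb$ has valuation $2t+1$. In this case we take greedy steps for as long as $s\leq t$; when $t=0$ there is just one such step. Since size $r+1$ is never reached, we arrive at a clique
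\[
  S\cup\{4^tb\}\subseteq[1,M_{2t+3}],
\]
where $S$ is separated and consists of two elements of each valuation $0,2,\ldots,2t$.

Consider all cliques $T=S\cup P$ with $T\subseteq[1,M_{|T|}]$, where $P$ is a nonempty set of integers congruent to $4^tb$ modulo $8\cdot4^t$. Choose a largest one, and put
\[
  p=|P|,\qquad j=|T|=2t+2+p,\qquad i=j-t=t+2+p.
\]
Then $3\leq i\leq j\leq r$. Let $w=b/2$, which is odd, and define
\[
  W=\left\{z\in\left(M_i,\tfrac32M_i\right]:z\equiv w\pmod4\right\}.
\]
Let $e_1$ be the number of bad integers in $U_1$. We claim that
\begin{equation}\label{eq:W}
  |W\setminus A|\leq p(e-e_1).
\end{equation}

To see this, let $e'$ and $e''$ be the numbers of bad integers in $W$ and in $U_2\cup\cdots\cup U_r$. The set $W$ lies between $U_{i-1}$ and $U_i$, so $e_1+e'+e''\leq e$. Let $z\in W\setminus A$ be an integer which is not bad, and put $y=2\cdot4^tz$. Then $y\in V_j$ and $y\equiv4^tb\pmod{8\cdot4^t}$, and $y\in A$ by Lemma~\ref{lem:holes}(iii). By the maximality of $T$, there is $x\in T$ such that
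\[
  u=y+x\in U_j\setminus A.
\]
We have $v(u)=v(x)$ if $x\in S$, and $v(u)=2t+2$ if $x\in P$. By Lemma~\ref{lem:holes}(i), the odd part of $u$ is a bad integer in $U_{i-1}\cup\cdots\cup U_j$. So there are at most $e''$ possible values of $u$. Each determines $x$ modulo $8\cdot4^t$. Since $S$ is separated, no element of $S$ is congruent to another element of $T$ to this modulus. Thus each value of $u$ arises from at most $p$ integers $z$. It follows that $|W\setminus A|\leq e'+pe''$, which proves \eqref{eq:W}.

We now discard $T$. The sum of two elements of $V_{i-1}$ lies in $(M_i,\frac32M_i]$, and we use \eqref{eq:W} to find a separated clique with two elements in $V_{i-1}$.

\subsection{The case \texorpdfstring{$i=3$}{i = 3}}
Here $t=0$ and $p=1$. By \eqref{eq:t} we have $e<n/2$, and so $2e\leq n-2$. By Lemma~\ref{lem:bottom}(ii), choose $x_1\in A\cap[1,4n]$ with $x_1\equiv-w\pmod4$. Put
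\begin{align*}
  X&=\{y\in V_2:y\equiv4\pmod8,\ \{y,y+x_1\}\subseteq A\},\\
  Y&=\{y\in V_2:y\equiv4-x_1\pmod8,\ \{y,y+x_1\}\subseteq A\}.
\end{align*}
Each of the two classes has $n/2$ candidates in $V_2$, and both $X$ and $Y$ are nonempty by Lemma~\ref{lem:count}.

At most $e_1$ elements of $U_2\setminus A$ are congruent to $4$ modulo $8$, since their odd parts are bad integers in $U_1$. Each of them excludes at most two of the $n$ candidates. At most $e-e_1$ elements of $U_2\setminus A$ are odd. Each of these excludes at most one candidate, because $4+x_1\not\equiv4-x_1\pmod8$. Hence $|X|+|Y|\geq n-e-e_1$, and
\[
  |X+Y|\geq n-e-e_1-1>e-e_1.
\]
Since $X+Y\subseteq W$, it follows from \eqref{eq:W} that $x+y\in A$ for some $x\in X$ and $y\in Y$.

Thus $\{x_1,x,y\}\subseteq[1,M_3]$ is a separated clique, and $0,x_1,x,y$ are distinct modulo $8$. A greedy step using (b) gives a separated clique of size $4$ in $[1,M_4]$. Lemma~\ref{lem:complete} now yields a clique of size $r+1$, a contradiction.

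\subsection{The case \texorpdfstring{$i\geq4$}{i >= 4}}\label{sec:large}
Take the clique $\{x_1,\ldots,x_{i-1}\}$ given by Lemma~\ref{lem:oneodd}. We apply Lemma~\ref{lem:count} to $\{x_1,\ldots,x_{i-2}\}\subseteq[1,M_{i-1}]$ and the class of $4-x_1$ modulo $8$. For $y$ in this class, $y+x_1$ has valuation $2$, while $y$ and the other sums are odd. Since $0,x_1,x_2$ are distinct modulo $8$, we may take $\mu=i-3$. So at least
\[
  2\cdot4^{i-4}n-(i-3)e
\]
integers $y\in V_{i-1}$ in this class make $\{x_1,\ldots,x_{i-2},y\}$ a clique.

Each of them satisfies $y+x_{i-1}\in W$. By \eqref{eq:W}, this sum is missing from $A$ for at most $pe\leq(i-2)e$ of them. By \eqref{eq:e},
\[
  (2i-5)e<\frac23(2i-5)n\leq2\cdot4^{i-4}n.
\]
Hence $\{x_1,\ldots,x_{i-1},y\}$ is a clique for some such $y$. It has size $i$ and lies in $[1,M_i]$. It is separated, because its only odd elements are $x_1$ and $y\equiv-x_1\pmod4$. Lemma~\ref{lem:complete} again gives a contradiction, and Proposition~\ref{prop:df} is proved.

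\subsection{Passing to arbitrary sets}
We use the following theorem of Beker \cite[Theorem~1.1]{Beker}. There is an absolute constant $C_0$ such that, if $k\geq2$, $0<\alpha\leq1$ and
\[
  N\geq\exp\left(C_0k^{68}(\log(2/\alpha))^{16}\right),
\]
then every subset of $[1,N]$ of size at least $\alpha N$ contains distinct $x_1,\ldots,x_k$ together with all the means $(x_i+x_j)/2$.

Now let $N$ be arbitrary, and suppose that $A\subseteq[1,N]$ has no clique of size $k$. Put
\[
  D=\{x\in A:2x\in A\}.
\]
If distinct $x_1,\ldots,x_k$ and their pairwise means all lie in $D$, then $\{x_1,\ldots,x_k\}$ is a clique of $A$. Beker's theorem therefore gives
\[
  |D|\leq2N\exp\left(-c(\log N)^{1/16}\right)
\]
for some $c=c(k)>0$. (For $|D|=o(N)$ it is enough to note that $D$ contains no progression of length $2k-1$.)

The set $A\setminus D$ is doubling-free. Apply Proposition~\ref{prop:df} with $r=k-1$ and with $n$ the least multiple of $4$ such that $4^rn\geq N$. Since $\frac23(4^rn-n)=\delta_k4^rn\leq\delta_kN+4^k$, we obtain
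\[
  |A\setminus D|\leq\delta_kN+4^k+O(\log(2N)).
\]
Adding the last two bounds proves the first assertion of Theorem~\ref{thm:main}.

\section{Sharpness}

Let $r=k-1$ and $n=\lfloor N/4^r\rfloor$, with $N$ large, and define $M_j$ and $U_j$ as before. The set
\[
  A_0=U_1\cup\cdots\cup U_r
\]
has $\frac23(4^r-1)n=\delta_kN+O_k(1)$ elements. The sum of two elements of $U_j$ lies in $(M_{j+1},2M_{j+1}]$, which is disjoint from $A_0$. A clique of $A_0$ thus has at most $r$ elements. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Assume $k\geq9$ and write $M=M_r$. Let $Z$ be the set of the $n$ odd integers in $(7M/4,7M/4+2n]$, and let $Z'=\{2z:z\in Z\}\subseteq U_r$. For $H\subseteq Z'$ put
\[
  A=(A_0\setminus Z')\cup Z\cup H,\qquad\text{so that}\qquad|A|=|A_0|+|H|.
\]

Let $T$ be a clique of $A$. As before, $T$ has at most one element in each $U_j$ with $j\neq r-1$. Any two elements of $T$ in $U_{r-1}=(M/2,M]$ have their sum in $Z$. They therefore have opposite parity, and the larger one exceeds $7M/8$. Adding this larger element to a member of $U_{r-2}=(M/8,M/4]$ gives an integer in $(M,5M/4]$, which is not in $A$. Hence $T$ has at most two elements in $U_{r-2}\cup U_{r-1}$. In particular, $|T|\leq r$ if $T\cap Z=\varnothing$.

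If $z\in Z$ and $x\in U_1\cup\cdots\cup U_{r-3}$, then $2n<x\leq M/16$. So $z+x$ lies in $(7M/4+2n,2M]$ and is not in $A$. Therefore, if $T$ meets $Z$, then
\begin{equation}\label{eq:T}
  |T|\leq3+|T_1|+|T_3|,
\end{equation}
where $T_1$ and $T_3$ are the parts of $T\cap Z$ in the classes $1$ and $3$ modulo $4$. The sum of two distinct elements of $T_1$, or of $T_3$, lies in $Z'$, and so it must lie in $H$.

Recall that a set is a Sidon set if it has only trivial solutions to $x+y=x'+y'$, and that a progression of length $L$ contains a Sidon set of size $\gg\sqrt L$ \cite{ET}. For the first assertion, take $H$ to be a Sidon set of size $\gg\sqrt n$ among the elements of $Z'$ congruent to $6$ modulo $8$. The identity
\[
  (z_1+z_2)+(z_3+z_4)=(z_1+z_3)+(z_2+z_4)
\]
shows that $|T_3|\leq3$. Among three elements of $T_1$, two would agree modulo $8$ and have sum congruent to $2$ modulo $8$, so $|T_1|\leq2$. Now \eqref{eq:T} gives $|T|\leq8<k$.

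For the second assertion, we may assume $\varepsilon<1$. Fix an integer $\lambda>1+4/\varepsilon$, and put each element of $Z'$ into $H$ independently with probability $n^{-\varepsilon/2}$. The expected number of $\lambda$-element Sidon subsets of $Z$ whose $\binom\lambda2$ pairwise sums all lie in $H$ is at most
\[
  n^{\lambda-\varepsilon\lambda(\lambda-1)/4}=o(1).
\]
Also $|H|\geq\frac12n^{1-\varepsilon/2}$ with probability $1-o(1)$. We can therefore fix a set $H$ of at least this size for which no such Sidon subset exists. By greedy selection, any $2\lambda^3$ distinct integers include a Sidon set of size $\lambda$. Hence $|T_1|,|T_3|<2\lambda^3$, and \eqref{eq:T} shows that $A$ has no clique of size $k$ when $k\geq4\lambda^3+3$. For such $k$ and large $N$, we have $|A|\geq\delta_kN+N^{1-\varepsilon}$.
\end{proof}

We do not know whether, for each $k\geq4$, there is $\eta_k>0$ with $f_k(N)=\delta_kN+O_k(N^{1-\eta_k})$, or whether the error is bounded for $4\leq k\leq8$.

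\end{document}
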